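\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[Round fold maps from circle actions]
{Round fold maps on $3$--manifolds from circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kitazawa and Saeki that the closed
orientable $3$--manifolds carrying a round fold map into the plane are
exactly the graph manifolds. The map is obtained as a generic
complex-valued function that is equivariant for the circle actions on the
pieces of a plumbing decomposition. The same construction yields their
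characterization of the manifolds that carry a directed round fold map.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Let $M$ be a closed orientable $3$--manifold. The singularities of a generic
map $M \to \R^2$ are folds and cusps, and a homotopy removes the cusps
\cite{L}. Thus the existence of a fold map imposes no condition on $M$.
Conditions appear when the critical value set is restricted.
Saeki \cite{Sa} proved that $M$ has a fold map which embeds its singular
set precisely when $M$ is a graph manifold.

Kitazawa \cite{Ki} introduced \emph{round} fold maps, for which the embedded
curves must also be concentric. Kitazawa and Saeki \cite{KS} showed that
these maps, too, exist precisely on graph manifolds (Theorem~\ref{thm1}
below). They also determined when a \emph{directed} round fold map exists
(Theorem~\ref{thm2}). The purpose of this paper is to give a simpler,
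self-contained proof of both results.

The construction in \cite{KS} starts on the pieces of $M$. These are reduced
to three standard types, and a model map is placed on each. The difficulty
is then to cross the tori between the pieces, where the circle fibrations
disagree. This is done by adapting the procedure in the proof of
\cite[Theorem~3.1]{Sa}, which inserts further model maps on thickened tori.
The converse implication is quoted from \cite{Sa}.

We start on the tori instead. Identify $\R^2$ with $\C$. A generic map from
a principal circle bundle to $\C$ that commutes with the circle actions is
automatically a round fold map, because its critical value set is invariant
under rotations. Near a torus of a plumbing decomposition there are
coordinates $(z,w,s) \in S^1 \times S^1 \times [-1,1]$ in which the circle
rotates $z$ on one side and $w$ on the other. The submersion
$$(z,w,s) \longmapsto (2+s)\,zw$$
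commutes with \emph{both} actions. Since $\C$ is a vector space, it extends
equivariantly over all the pieces, and a generic extension is the required
map. Thus the gluing procedure disappears, and so do the singular model maps
and the reduction to standard pieces.

Several ingredients come from earlier work. Plumbing decompositions
(Lemmas~\ref{lem:products} and~\ref{lem:plumbing}) are classical
\cite{W, N} and are also used in \cite{Sa, KS}; we include the proofs.
Viewing a graph manifold through local circle actions is familiar from
\cite{CG}. For a positive function $h$, Lemma~\ref{lem:spin} is Kitazawa's
trivial spinning construction \cite{Ki}. The argument of our map is an open
book whose pages are transverse to the circle fibers. Open books of this
kind were assembled on plumbings by Etg\"u and Ozbagci \cite{EO} (see also
\cite{G}). They also arise as Milnor fibrations \cite{CNP}, where $zw$ is
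the local equation of a normal crossing divisor. Our contribution is the
observation that, if one works with equivariant $\C$--valued functions,
general position produces the whole round fold map.

In \S\ref{section2} we recall the definitions, prove the elementary lemmas
that we need, and state the two theorems. Their proofs occupy
\S\ref{section3}. In \S\ref{section4} we note two by-products, concerning
non-orientable manifolds and links.

We work in the $C^\infty$ category. We write $C_r$ for the circle of radius
$r$ about $0 \in \C$, and $S^1 = C_1$. The disk, the annulus and the pair of
pants are denoted by $D^2$, $A$ and $P$. Besides basic differential topology
(transversality, Morse functions, fiber bundles), we use only the following
two facts about surfaces; see \cite[Chapter~2]{FM}.
\begin{itemize}
\item[(a)] Every diffeomorphism of $\R^2/\Z^2$ is isotopic to a linear one.
\item[(b)] An orientation preserving diffeomorphism of $D^2$, $A$ or $P$
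that maps each boundary circle to itself is isotopic to the identity.
(The isotopy may move points of the boundary.)
\end{itemize}

\section{Round fold maps}\label{section2}

Let $M$ be a closed $3$--manifold. For a map $f : M \to \C$, let $S(f)$ be
the set of points at which $f$ is not a submersion.

\begin{dfn}
The map $f$ is a \emph{fold map} if every point of $S(f)$ is a
\emph{fold point}, that is, if near such a point $f$ takes the form
$(u,x,y) \mapsto (u, x^2 \pm y^2)$ in suitable coordinates.
A fold map is \emph{round} if $f|_{S(f)}$ is an embedding and some
diffeomorphism of the plane carries $f(S(f))$ onto
$C_1 \cup \dots \cup C_t$ for some $t$.
A round fold map is \emph{directed} if, for every component $c$ of
$f(S(f))$, the fibers over points just inside $c$ have more components than
those over points just outside $c$.
\end{dfn}

All the singularities that we construct come from the following lemma.

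\begin{lem}\label{lem:spin}
Let $B$ be a surface without boundary and $h : B \to \C$ a map that has $0$
as a regular value. Suppose that $|h|$ is a Morse function on
$B \setminus h^{-1}(0)$. Then the singular set of
$$f : B \times S^1 \to \C, \qquad f(x,\lambda) = \lambda h(x),$$
is the union of the circles $\{x\} \times S^1$ over the critical points $x$
of this Morse function. Each such circle consists of fold points and is
mapped diffeomorphically onto $C_{|h(x)|}$.
\end{lem}

\begin{proof}
Over a zero of $h$, the map $f$ is a submersion because $h$ is.
Elsewhere, take $\mu = \lambda h(x)/|h(x)|$ as a new fiber coordinate.
In polar coordinates on the target, $f$ becomes
$(x,\mu) \mapsto (|h(x)|, \mu)$, and the Morse lemma gives the result.
\end{proof}

\begin{dfn}
A \emph{decomposition} of a compact $3$--manifold is a finite family of
disjoint two-sided tori in its interior. Its \emph{pieces} are the
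components obtained by cutting along the tori. Its \emph{graph} has a vertex
for each piece and an edge for each torus. A closed orientable
$3$--manifold is a \emph{graph manifold} if it has a decomposition into
circle bundles over compact surfaces.
\end{dfn}

By a \emph{product} we mean a piece identified with $B \times S^1$ for a
compact surface $B$. The group $S^1$ acts on it by multiplication in the
second factor.

\begin{lem}\label{lem:torus}
Let $F$ be $D^2$, $A$ or $P$, and let $X$ be the mapping torus of an
orientation preserving diffeomorphism $\tau$ of $F$. Then $X$ has a
decomposition into products.
\end{lem}

\begin{proof}
View $F$ as a round sphere with at most three congruent round holes, equally
spaced along the equator. Every permutation of the holes is induced by a
rotation of order $m \leq 3$, so by (b) we may assume that $\tau$ is such a
rotation. If $m = 1$, then $X$ is a product. Otherwise, cut off the mapping
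tori of small invariant disks about the fixed points of $\tau$; these are
solid tori. On the rest of $X$, every orbit of the suspension flow has least
period $m$. The rest is therefore a principal circle bundle over a connected
surface with non-empty boundary, and such a bundle is trivial.
\end{proof}

\begin{lem}\label{lem:products}
Every graph manifold has a decomposition into products.
\end{lem}

\begin{proof}
Cut the bases along two-sided circles until each is an orientable surface
with non-empty boundary or a M\"obius band. As the manifold is orientable,
the preimages of these circles are tori, and the bundles over bases of the
first kind are orientable, hence trivial. A circle bundle over a M\"obius
band fibers over the core circle with fiber $A$, so Lemma~\ref{lem:torus}
applies to it.
\end{proof}

\begin{lem}\label{lem:plumbing}
Let a closed $3$--manifold be decomposed into products. After inserting
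pieces $A \times S^1$ along the tori, we may assume that the tori $T_i$ of
the decomposition have disjoint neighborhoods
$N_i = S^1 \times S^1 \times [-1,1]$, with $T_i = \{s = 0\}$, on which the
actions of the adjacent pieces are
\begin{equation}\label{eq:actions}
\lambda \cdot (z,w,s) =
\begin{cases}
(\lambda z, w, s) & \text{on the side } s \leq 0,\\
(z, \lambda w, s) & \text{on the side } s \geq 0.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
By (a) we may assume that the products are glued by linear maps. Using
collars in the bases, each torus $T$ then has a neighborhood
$\R^2/\Z^2 \times [-1,1]$ on whose two halves $e^{2\pi\sqrt{-1}\theta}$ acts
as translation by $\theta a$ and by $\theta b$, where $a, b \in \Z^2$ are
primitive.

There is a sequence $a = v_0, v_1, \dots, v_n = b$, $n \geq 1$, in which any
two consecutive vectors form a basis of $\Z^2$. Indeed, we may take
$a = (1,0)$ and $b = (p,q)$, and use induction on $|q|$. If $q = 0$, take
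$a, (0,1), b$. If $q \neq 0$, complete $b$ to a basis by a vector $(p',q')$,
subtract a multiple of $b$ to achieve $|q'| < |q|$, and apply the induction
hypothesis to $(p',q')$.

Replace $T$ by $n$ parallel tori, and let the circle act on the $n+1$
resulting layers of the neighborhood by translation along
$v_0, \dots, v_n$. The first and last layers belong to the old pieces, and
the others are copies of $A \times S^1$. Near the $k$--th new torus, the
basis $(v_{k-1}, v_k)$ provides the coordinates $(z,w)$, and we translate
and rescale $s$.
\end{proof}

We can now state the theorems.

\begin{thm}[Kitazawa--Saeki \cite{KS}]\label{thm1}
A closed orientable $3$--manifold carries a round fold map into the plane if
and only if it is a graph manifold.
\end{thm}

\begin{thm}[Kitazawa--Saeki \cite{KS}]\label{thm2}
A closed connected orientable $3$--manifold carries a directed round fold
map into the plane if and only if it has a decomposition into copies of
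$P \times S^1$ and $D^2 \times S^1$ whose graph is a tree.
\end{thm}

\section{Proofs}\label{section3}

\begin{proof}[Proof of Theorem~\textup{\ref{thm1}}]
Let $M$ be a graph manifold, decomposed as in Lemmas~\ref{lem:products}
and~\ref{lem:plumbing}. Let $B$ be the disjoint union of the bases. Cutting
$M$ along the tori gives $B \times S^1$, and the halves of the $N_i$ make up
$U \times S^1$ for a collar $U$ of $\partial B$. Choose any constants
$r_i \geq 2$, and define a submersion on each $N_i$ by
\begin{equation}\label{eq:f}
f(z,w,s) = (r_i + s)\,zw.
\end{equation}
By \eqref{eq:actions}, it commutes with the actions on both sides of $T_i$.
Hence
\begin{equation}\label{eq:h}
f(x,\lambda) = \lambda h(x)
\end{equation}
on $U \times S^1$, where $h(x) = f(x,1)$. Extend $h$ to a map $B \to \C$
that has $0$ as a regular value; this is possible by transversality, since
$h$ has no zeros on $U$.

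The function $|h|$ has no critical points on $U$, where it equals $r_i + s$.
It also has none in punctured neighborhoods of the finitely many zeros of
$h$, where $h$ is a local diffeomorphism. We may therefore choose a positive
Morse function $g$ on $B \setminus h^{-1}(0)$, with distinct critical
values, that agrees with $|h|$ on $U$ and near the zeros. Replace $h$ by
$gh/|h|$. This changes nothing on $U$ or near the zeros, and now $|h| = g$.

Formula \eqref{eq:h} extends $f$ from $\bigcup N_i$ to all of $M$. By
Lemma~\ref{lem:spin}, $f$ is a fold map that sends the components of $S(f)$
diffeomorphically onto distinct circles centered at $0$. So $f$ is a round
fold map.

\medskip

Conversely, let $f : M \to \C$ be a round fold map, normalized so that
$f(S(f)) = C_1 \cup \dots \cup C_t$. The maximum of $|f|$ is attained on
$S(f)$, so $M$ is the union of
$$W_0 = \{|f| \leq 1/2\} \quad\text{and}\quad
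W_k = \{k - 1/2 \leq |f| \leq k + 1/2\}, \quad 1 \leq k \leq t.$$
These meet along closed orientable surfaces that fiber over circles, that
is, along tori. Since $f|_{W_0}$ is a fiber bundle over a disk, $W_0$ is a
possibly empty union of solid tori.

For $k \geq 1$, the map $f/|f| : W_k \to S^1$ is a submersion, even along
$S(f) \cap W_k$, because $f$ maps this curve diffeomorphically onto $C_k$.
Its restriction to $\partial W_k$ is also a submersion. It is thus a fiber
bundle, whose fiber is the compact orientable surface
$F_k = f^{-1}([k-1/2,\, k+1/2])$. The real function $f|_{F_k}$ has exactly
one critical point. This point is non-degenerate by the normal form of a
fold, as the real axis is transverse to $C_k$. Hence the component of $F_k$
containing it is $D^2$ or $P$, and every other component is an annulus
joining the two levels $k \pm 1/2$.

Each component of $W_k$ is therefore the mapping torus of a diffeomorphism
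of $D^2$, $A$ or $P$, which preserves orientation because $M$ is orientable.
By Lemma~\ref{lem:torus}, $M$ is a graph manifold.
\end{proof}

For the second theorem we keep this notation and use the freedom in the
choice of $r_i$, $h$ and $g$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm2}}]
Suppose that $M$ has a decomposition as in the statement.
Lemma~\ref{lem:plumbing} only subdivides edges, so after applying it the
graph is still a tree and all the bases are planar. Choose one piece as the
root. In each $N_i$, let $s$ increase toward the root; if this requires
reversing $s$, interchange $z$ and $w$. Every piece other than the root has
one \emph{upper} boundary torus, the one leading to the root. Choose the
$r_i \geq 2$ so that, in each such piece, the constant of the upper torus
exceeds those of the other boundary tori by at least $3$. When extending $h$
over $B$, prescribe a regular zero in every component of $B$.

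From a component of $B$ remove the collar $U$ and, about each zero, a small
disk that $h$ maps diffeomorphically onto a disk of radius
$\varepsilon < 1$ centered at $0$. The closure of what remains is a
connected planar surface, and $|h|$ is constant on each of its boundary
circles. Except in the root, there is one upper boundary circle, across
which $|h|$ increases outward, and the value there exceeds the other
boundary values. Across the other circles, of which there is at least one,
$|h|$ decreases outward.

We can therefore take $g$ on this surface to be the height function of a
tube that branches downward. As the level descends, we begin with a single
circle, which is the upper circle or, in the root, is born at a maximum.
At each saddle one circle splits into two, until there is one for each
remaining boundary circle, and these descend to their prescribed levels.
Choose the critical values distinct from each other and from the $r_i$.

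If $|\zeta|$ differs from $0$ and from all the $r_i$, then by \eqref{eq:h}
the projection to $B$ identifies $f^{-1}(\zeta)$ with $g^{-1}(|\zeta|)$.
This set gains a component each time $|\zeta|$ descends through a critical
value of $g$. Hence $f$ is directed.

\medskip

Conversely, let $f$ be directed, and define $W_k$ and $F_k$ as before. Call
a boundary component \emph{inner} if it lies at level $|f| = k - 1/2$ and
\emph{outer} if it lies at level $|f| = k + 1/2$. The component $D^2$ or $P$
of $F_k$ has more inner than outer circles. So every component of $F_k$ has
at least one inner circle and at most one outer circle.

The monodromy of $W_1$ preserves each inner circle of $F_1$, since
$f|_{W_0}$ is a trivial bundle. If the monodromy of $W_k$ preserves each
inner circle, then it preserves each component of $F_k$, and hence each
outer circle. The outer circles of $F_k$ are the inner circles of $F_{k+1}$,
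so by induction all boundary circles are preserved. By (b), every component
of $W_0, \dots, W_t$ is a copy of $D^2 \times S^1$, $A \times S^1$ or
$P \times S^1$ with at most one outer boundary torus.

The graph of this decomposition has no cycle, because a vertex of a cycle
with the least index $k$ would have two outer tori. As $M$ is connected, the
graph is a tree. Absorbing the copies of $A \times S^1$ into adjacent pieces
as collars gives the required decomposition.
\end{proof}

\section{Corollaries and examples}\label{section4}

The non-orientable case is left open in \cite{KS}. Our construction uses
orientability only in Lemma~\ref{lem:products}, so it gives the following
sufficient condition with no further argument.

\begin{cor}
A closed $3$--manifold, orientable or not, that has a decomposition into
products carries a round fold map into the plane.
\end{cor}

\begin{ex}
Cutting a torus bundle over $S^1$ along a fiber gives $A \times S^1$. Hence
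every such bundle carries a round fold map, including those whose monodromy
has determinant $-1$.
\end{ex}

Since $h$ may be prescribed near finitely many interior points of $B$, we
can also adapt the map to a link. For the relation between links and simple
stable maps, compare \cite{Sa}.

\begin{cor}
Let $L = L_0 \sqcup L_1$ be a link in a closed orientable $3$--manifold $M$
whose exterior has a decomposition into circle bundles. Then there is a
round fold map $f : M \to \C$, with $0$ as a regular value, such that
$L_0 \subset f^{-1}(0)$ and $L_1 \subset S(f)$.
\end{cor}

\begin{proof}
Use tubular neighborhoods $D^2 \times S^1$ of the components of $L$ as
additional pieces. Lemmas~\ref{lem:products} and~\ref{lem:plumbing} need not
alter them near their cores. Near the center of $D^2 \subset \C$, prescribe
$h(x) = x$ for the components of $L_0$, and $h(x) = c - |x|^2$, with
distinct constants $c > 0$, for those of $L_1$. Now carry out the
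construction of Theorem~\ref{thm1}, keeping these germs fixed.
\end{proof}

\end{document}
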